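\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Quantum Cohomology of Weighted Projective Spaces by Counting Lines]
{The Quantum Orbifold Cohomology of Weighted Projective Spaces by
  Counting Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pw}{\mathbb{P}^{\mathbf{w}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Cstar}{\CC^\times}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\fun}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Horb}{H_{\mathrm{orb}}^\bullet(\Pw;\CC)}
\newcommand{\corr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
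\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
  We give a short proof of the formulas of Coates, Corti, Lee and Tseng
  for the small quantum orbifold cohomology and the small $J$-function
  of a weighted projective space with arbitrary weights. A dimension
  count shows that quantum multiplication by the hyperplane class
  involves one unknown number for each component of the inertia stack.
  Each of these numbers is either the contribution of a unique orbifold
  line through two points, or follows from such a contribution by one
  use of associativity. No localization, graph space or mirror theorem
  is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In this paper we give a new proof of the theorem of Coates, Corti, Lee
and Tseng \cite{CCLT} that describes the small quantum orbifold
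cohomology of $\Pw=\PP(w_0,\ldots,w_n)$. For ordinary projective space
this ring is found from two observations: for dimensional reasons only
lines matter, and there is exactly one line through two points. We show
that the same argument works in the presence of weights. The role of
lines is played by two-pointed orbifold curves whose degree is the gap
between two consecutive fractions of the form $k/w_i$. Such a curve
cannot break if its marked points have distinct images, and its
co-ordinates are then binomials, so it can be written down and counted.
There is one situation in which the images cannot be chosen distinct, and
associativity disposes of it. The small $J$-function is then obtained
from the quantum product as a telescoping product. This reverses the
order of \cite{CCLT}, where the $J$-function is found first.

To state the results we need some notation; conventions are fixed in
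Section~\ref{sec:background}. Let $n\geq 1$, let $w_0,\ldots,w_n$ be any
positive integers, and let $\Pw=[(\CC^{n+1}-\{0\})/\Cstar]$, where as in
\cite{CCLT} the weights of the action are $-w_0,\ldots,-w_n$. (The
assumption $n\geq1$ is implicit in \cite{CCLT}: for $n=0$ there are no
curves of positive degree.) Put
\[
\tF=\bigcup_{i=0}^n \frac{1}{w_i}\ZZ, \qquad F=\tF\cap[0,1), \qquad
N=w_0+\cdots+w_n,
\]
and for $a\in\tF$ put
\[
S_a=\{i \mid w_i a\in\ZZ\}, \qquad \dim_a=\#S_a-1, \qquad
m_a=\prod_{i\in S_a}w_i.
\]
Let $V^a\subset\CC^{n+1}$ be the co-ordinate subspace indexed by $S_a$.
The element $\exp(2\pi\sqrt{-1}a)$ of $\Cstar$ determines a component
$\PP(V^a)$ of the inertia stack, of dimension $\dim_a$, whose unit class
we denote by $\fun_a\in\Horb$. All of this depends only on the fractional
part $\langle a\rangle\in F$. With $P=c_1(\cO(1))$, the classes
\begin{equation}
  \label{eq:basis}
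  P^l\fun_f, \qquad f\in F,\quad 0\leq l\leq\dim_f,
\end{equation}
form a basis of $\Horb$. We write $\circ$ for the small quantum product
at the point $tP\in H^2(\Pw;\CC)$. It is defined over
$\Lambda=\CC[\![Q^{1/\mathrm{lcm}(w_0,\ldots,w_n)}]\!]$, and we abbreviate
$Q^de^{dt}$ to $q^d$. Juxtaposition denotes the classical product.

\begin{thm}[{\cite[Theorem~1.1]{CCLT}}; see Section~\ref{sec:product}]
  \label{thm:main}
  Let $a<b$ be consecutive elements of $\tF$. Then
  \[
  P\circ\big(P^l\fun_a\big)=
  \begin{cases}
    P^{l+1}\fun_a & \text{if } 0\leq l<\dim_a,\\[2pt]
    m_a^{-1}\,q^{b-a}\,\fun_b & \text{if } l=\dim_a.
  \end{cases}
  \]
\end{thm}

This gives the whole matrix of $P\circ$ in the basis \eqref{eq:basis}. To
compare it with the matrix in \cite{CCLT}, list $F\cup\{1\}$ as
$0=f_1<\cdots<f_{k+1}=1$ and put
$s_j=\prod_i w_i^{-\lceil f_jw_i\rceil}$. The difference
$\lceil f_{j+1}w_i\rceil-\lceil f_jw_i\rceil$ is $1$ for $i\in S_{f_j}$
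and $0$ otherwise, so the constant $s_{j+1}/s_j$ which appears there is
our $m_{f_j}^{-1}$.

\begin{cor}[{\cite[Corollary~1.2]{CCLT}}; see Section~\ref{sec:product}]
  \label{cor:ring}
  The small quantum orbifold cohomology of $\Pw$ is obtained from the
  commutative $\Lambda$-algebra with generators
  $P,\fun_{f_2},\ldots,\fun_{f_k}$, unit $\fun_{f_1}=\fun_{f_{k+1}}$ and
  relations
  \begin{equation}
    \label{eq:relations}
    P^{\circ(\dim_{f_j}+1)}\circ\fun_{f_j}
    =m_{f_j}^{-1}\,q^{f_{j+1}-f_j}\,\fun_{f_{j+1}},
    \qquad 1\leq j\leq k,
  \end{equation}
  by dividing out the $Q$-torsion. After inverting $Q$ it becomes
  \[
  \Lambda[Q^{-1}][P]\big/\big(w_0^{w_0}\cdots w_n^{w_n}P^{\circ N}-Qe^t\big).
  \]
\end{cor}

\begin{thm}[{\cite[Theorem~1.7]{CCLT}}; see Section~\ref{sec:J}]
  \label{thm:J}
  The small $J$-function of $\Pw$ is
  \[
  J_{\Pw}(t)=z\,e^{Pt/z}\sum_{\substack{d\in\tF\\ d\geq0}}
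  \frac{Q^de^{dt}}
  {\prod_{i=0}^n
    \prod_{\substack{c\colon\langle c\rangle=\langle dw_i\rangle\\
        0<c\leq dw_i}}(w_iP+cz)}\,\fun_{\langle d\rangle}.
  \]
\end{thm}

\begin{rem}
  The original proof \cite{CCLT}, which follows Givental and Bertram,
  constructs a map from a graph space to a space of polynomial maps,
  compares obstruction theories, and applies virtual localization. Later
  work treats toric orbifolds in general, using localization and
  Givental's Lagrangian cone \cite{CCIT}, quasimap wall-crossing
  \cite{CCK}, the quantum Kirwan map \cite{GW}, or the Seidel
  representation \cite{TW}. Those methods reach much further than ours,
  but each rests on a substantial theory. Guest and Sakai \cite{GS}
  simplify the passage from the $J$-function to the ring, taking the
  mirror theorem as given. The proof below uses only the foundational
  facts listed in Section~\ref{sec:background}. It involves no moduli
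  space other than that of stable maps to $\Pw$, and it evaluates virtual
  classes only where they are ordinary fundamental classes. We know of no
  earlier proof of this kind for general $n$ and general weights.
\end{rem}

\begin{rem}
  The closest earlier work is that of Abramovich, Graber and Vistoli
  \cite[Section~9]{AGV}, who treat $\PP(w_0,w_1)$ directly by studying
  maps of minimal degree, and that of Mann \cite{Mann:thesis,Mann}. Mann
  isolated the invariants which enter into $P\circ$, conjectured the
  values of the difficult ones, and later deduced those values from
  \cite{CCLT}; our dimension count should be regarded as a form of his
  reduction. Computing a divisor product by pushing the two-pointed
  moduli space forward to a product is familiar for homogeneous spaces:
  see Buch--Mihalcea \cite{BM}. The set $\tF$ and the use of Laurent
  polynomials come from the heuristic part of \cite{CCLT}. The recursion
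  in Section~\ref{sec:J} is Givental's quantum differential equation
  \cite{Givental}, and our way of solving it corresponds to the
  factorization of the differential operator in \cite{GS}. What we add is
  the evaluation of Mann's invariants from their definition, in
  Sections~\ref{sec:lines} and~\ref{sec:product}. We do not revisit the
  applications to complete intersections in \cite{CCLT}.
\end{rem}

\section{Orbifold Cohomology and Gromov--Witten Invariants}
\label{sec:background}

Here we collect the general facts that we use, specialized to $\Pw$. The
theory is due to Chen--Ruan \cite{CR} and Abramovich--Graber--Vistoli
\cite{AGV}, and our normalizations are those of \cite{CCLT}.

\subsection{Orbifold Cohomology}

We identify the rational homology and cohomology of a Deligne--Mumford
stack with those of its coarse space. The fundamental class of an integral
stack whose generic stabilizer has order $g$ is then $1/g$ times that of
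its coarse space \cite[Section~2]{AGV}. For $\PP(V^a)$ this order is
\[
g_a=\gcd\{w_i\mid i\in S_a\}.
\]

We have $\Horb=\bigoplus_{f\in F}H^\bullet(\PP(V^f);\CC)$, and the
Chen--Ruan product with $P$ is the ordinary cup product with
$c_1(\cO(1))$ on each summand. The orbifold Poincar\'e pairing $(\ ,\ )$
pairs the summands for $a$ and $-a$ by integration over the stack
$\PP(V^a)\cong\PP(V^{-a})$. The co-ordinate hyperplanes of $\PP(V^a)$ have
classes $w_iP$, and all but the $j$th of them meet transversely in
$B\mu_{w_j}$. Hence
\begin{equation}
  \label{eq:volume}
  \int_{\PP(V^a)}P^{\dim_a}=m_a^{-1}.
\end{equation}
The age of $\PP(V^a)$ is $\sum_i\langle -w_ia\rangle$.

\subsection{Twisted Stable Maps}
\label{sec:maps}

By a \emph{stable map} we mean a genus-zero balanced twisted stable map
$\varphi\colon\cC\to\Pw$ in the sense of \cite[Section~4]{AGV}, without
sections of the marked gerbes. A morphism $\varphi\colon\cC\to\Pw$ is the
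same as a line bundle $L=\varphi^\star\cO(1)$ together with sections
$x_i\in H^0(\cC,L^{\otimes w_i})$ having no common zero. It is
representable if and only if the stabilizers of $\cC$ act faithfully on
$L$, and its degree is $\deg L$. The degree on each component is
non-negative, and is zero only if the component is sent to a point. In
particular, a stable map with at most two marked points has positive
degree.

We say that a marked point has \emph{type $a$} if it evaluates to the
component $\PP(V^a)$ of the inertia stack. Types are elements of $\tF$,
defined modulo $\ZZ$. At a point of type $a$ the order of the stabilizer
is the denominator of $a$, and $L$ has age $\langle -a\rangle$.

Riemann--Roch \cite[Theorem~7.2.1]{AGV} says that a line bundle $E$ on a
genus-zero twisted curve with marked points $p_1,\ldots,p_m$ satisfies
\begin{equation}
  \label{eq:RR}
  \chi(\cC,E)=1+\deg E-\sum_j\age_{p_j}E.
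\end{equation}
Taking $E=L$, we see that a stable map of degree $d$ with marked points of
types $a_1,\ldots,a_m$ has
\begin{equation}
  \label{eq:congruence}
  d+a_1+\cdots+a_m\in\ZZ.
\end{equation}
These stable maps form a proper Deligne--Mumford stack, with a virtual
class \cite[Section~4.5]{AGV} of complex dimension
\begin{equation}
  \label{eq:vdim}
  n-3+m+dN-\sum_{j=1}^m\sum_{i=0}^n\langle -w_ia_j\rangle.
\end{equation}
Call $\varphi$ \emph{unobstructed} if $H^1(\cC,\varphi^\star T\Pw)=0$. The
unobstructed maps form a smooth open substack of dimension
\eqref{eq:vdim}, on which the virtual class restricts to the fundamental
class \cite{BF}.

A smooth twisted curve is a root stack over its coarse curve. Its
automorphisms, up to unique $2$-isomorphism, are the automorphisms of the
pointed coarse curve: extra automorphisms arise only from twisted nodes
\cite[Proposition~7.1.1]{ACV}. A line bundle on it with all ages zero is
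pulled back from the coarse curve.

\subsection{The Quantum Product and the Small $J$-Function}

The evaluation maps $\ev_j$ to the inertia stack are defined at the level
of coarse spaces, which is all that we need. We write
$\corr{\alpha_1\psi^{k_1},\ldots,\alpha_m\psi^{k_m}}_d$ for the integral
of $\prod_j\ev_j^\star\alpha_j\cdot\psi_j^{k_j}$ against the virtual class
of the stack of $m$-pointed stable maps of degree $d$. Here $\psi_j$ is
the first Chern class of the cotangent line to the coarse curve at the
$j$th marked point. The small quantum product is given by
\[
(\alpha\circ\beta,\gamma)=\sum_{d\geq0}q^d\corr{\alpha,\beta,\gamma}_d.
\]
It is commutative and associative, with unit $\fun_0$, and at $Q=0$ it is
the Chen--Ruan product \cite{AGV,CR}. If $\{\phi_\nu\}$ and $\{\phi^\nu\}$
are dual bases of $\Horb$, the small $J$-function is
\[
J_{\Pw}(t)=z\,e^{Pt/z}\Bigg(\fun_0+\sum_{d>0}\sum_\nu q^d
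\corr{\frac{\phi^\nu}{z(z-\psi)}}_d\phi_\nu\Bigg),
\]
where $(z-\psi)^{-1}$ is expanded in powers of $z^{-1}$.

We need the following cases of the string and divisor equations
\cite[Theorem~8.3.1]{AGV} and of the topological recursion relation
\cite[Section~2]{Tseng}. For $d>0$ and $k\geq0$, reading $\psi^{-1}$ as
zero,
\begin{align}
  \corr{\fun_0,\gamma\psi^k}_d&=\corr{\gamma\psi^{k-1}}_d,
  \label{eq:string}\\
  \corr{P,\alpha,\gamma\psi^k}_d&=d\corr{\alpha,\gamma\psi^k}_d
  +\corr{\alpha,P\gamma\psi^{k-1}}_d,
  \label{eq:divisor}\\
  \corr{P,\alpha,\gamma\psi^{k+1}}_d&=\sum_{0\leq e<d}\sum_\nu
  \corr{P,\alpha,\phi^\nu}_e\corr{\phi_\nu,\gamma\psi^k}_{d-e}.
  \label{eq:TRR}
\end{align}
Of these, Theorem~\ref{thm:main} uses only \eqref{eq:divisor} with $k=0$.

\section{Calculation of the Two-Point Invariants}
\label{sec:lines}

\subsection{Summary: One Line Through Two Points}

For $a<b$ in $\tF$, let $M(a,b)$ be the stack of two-pointed stable maps
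of degree $b-a$ whose marked points have types $a$ and $-b$. By
\eqref{eq:congruence}, if a two-pointed stable map has degree $d$ and its
first marked point has type $a$, then $a+d\in\tF$ and the map lies in
$M(a,a+d)$. Let $Y$ be the coarse space of $\PP(V^a)\times\PP(V^{-b})$,
and let $\ev=(\ev_1,\ev_2)\colon M(a,b)\to Y$.

\begin{thm}
  \label{thm:lines}
  Let $a<b$ be elements of $\tF$.
  \begin{enumerate}
  \item If $a$ and $b$ are not consecutive then
    $\ev_\star[M(a,b)]^\vir=0$.
  \item If they are consecutive then there is a number $\kappa_a\in\QQ$
    such that
    \[
    \ev_\star[M(a,b)]^\vir=\frac{\kappa_a}{b-a}\,
    \big[\PP(V^a)\times\PP(V^{-b})\big].
    \]
  \item If they are consecutive and $\#(S_a\cup S_b)\geq2$ then
    $\kappa_a=1$.
  \end{enumerate}
\end{thm}

We will see in Section~\ref{sec:product} that $\kappa_a=1$ in the
remaining case too.

\subsection{The Dimension Count}

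\begin{proof}[Proof of Theorem~\ref{thm:lines}(1) and (2)]
  By \eqref{eq:vdim}, the virtual dimension of $M(a,b)$ is
  \[
  n-1+\sum_{i=0}^n
  \big(w_ib-\langle w_ib\rangle-w_ia-\langle -w_ia\rangle\big)
  =-2+\sum_{i=0}^n\big(\lfloor w_ib\rfloor-\lceil w_ia\rceil+1\big).
  \]
  The $i$th term on the right counts the multiples of $1/w_i$ in $[a,b]$.
  So the virtual dimension equals
  \[
  -2+\sum_{c\in\tF\cap[a,b]}\#S_c
  =\dim Y+\sum_{c\in\tF\cap(a,b)}\#S_c.
  \]
  This exceeds $\dim Y$ unless $a$ and $b$ are consecutive, which gives
  (1). If they are consecutive it equals $\dim Y$, and (2) follows because
  $Y$ is irreducible.
\end{proof}

\subsection{Lines Do Not Break}

For the rest of this section $a<b$ are consecutive. Let $U\subset Y$ be
the open set of pairs whose two members are distinct as points of the
coarse space of $\Pw$. It is non-empty precisely when
$\#(S_a\cup S_b)\geq2$.

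\begin{lem}
  \label{lem:smooth}
  Every stable map in $\ev^{-1}(U)$ has smooth domain.
\end{lem}

\begin{proof}
  Suppose that the domain has a node. Cutting there gives connected curves
  $\cC'$ and $\cC''$, with the first marked point on $\cC'$. Each becomes
  a stable map when we mark its branch of the node. Their degrees $d'$ and
  $d''$ add up to $b-a$.

  If the second marked point is on $\cC''$ then both pieces are
  two-pointed, so $d'>0$ and $d''>0$. Applying \eqref{eq:congruence} to
  $\cC'$ shows that $a+d'$ is an element of $\tF$ strictly between $a$ and
  $b$, which is impossible.

  Otherwise $\cC''$ is one-pointed, so $d''>0$, and $d''\in\tF$ by
  \eqref{eq:congruence}. With $w=\max_iw_i$ this gives $d''\geq1/w$. But
  $b-a\leq1/w$, since $\tF$ contains $\frac1w\ZZ$. Thus $d'=0$, and the
  curve $\cC'$, which carries both of the original marked points, is sent
  to a point. This contradicts the definition of $U$.
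\end{proof}

\subsection{Lines Are Given by Binomials}

By Lemma~\ref{lem:smooth}, the domain of any map in $\ev^{-1}(U)$ is
isomorphic to the twisted curve $\cC$ with coarse space $\PP^1$ and marked
points $0$ and $\infty$, whose orders are the denominators of $a$ and $b$.
Let $y$ be the co-ordinate on $\PP^1$, and let $D_0$ and $D_\infty$ be the
pull-backs to $\cC$ of the divisors $0$ and $\infty$ on $\PP^1$. Then
$aD_0$ and $bD_\infty$ are integral divisors on $\cC$, and
\[
L=\cO_{\cC}(bD_\infty-aD_0)
\]
has degree $b-a$ and ages $\langle -a\rangle$ and $\langle b\rangle$. Any
line bundle with this degree and these ages differs from $L$ by the
pull-back of a degree-zero bundle on $\PP^1$, and so is isomorphic to $L$.
This applies to $\varphi^\star\cO(1)$.

The push-forward of $L^{\otimes w_i}$ to $\PP^1$ is
\begin{equation}
  \label{eq:pushforward}
  \cO_{\PP^1}\big(\lfloor w_ib\rfloor\cdot\infty
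  -\lceil w_ia\rceil\cdot0\big),
\end{equation}
whose sections are spanned by the monomials $y^k$ with $k\in\ZZ$ and
$w_ia\leq k\leq w_ib$. No integer lies strictly between $w_ia$ and $w_ib$,
because $a$ and $b$ are consecutive. So the map is given by
\begin{equation}
  \label{eq:binomial}
  x_i=u_i\,y^{w_ia}+v_i\,y^{w_ib}, \qquad u\in V^a,\quad v\in V^b;
\end{equation}
note that a term with non-integral exponent has coefficient zero. In the
orbifold charts at $0$ and $\infty$ the bundle $L$ is generated by $y^a$
and $y^b$ respectively, and in these trivializations $(x_0,\ldots,x_n)$
takes the values $u$ at $0$ and $v$ at $\infty$. Hence $u$ and $v$ are
non-zero, and the marked points go to $[u]$ and $[v]$.

\begin{lem}
  \label{lem:exist}
  For all non-zero $u\in V^a$ and $v\in V^b$ with $([u],[v])\in U$, the
  sections \eqref{eq:binomial} define an unobstructed stable map
  $\varphi_{u,v}$ in $M(a,b)$.
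\end{lem}

\begin{proof}
  The $x_i$ have no common zero at $0$ or $\infty$. Suppose that they have
  one at $y\in\Cstar$. Then $u_i=v_i=0$ for $i\notin S_a\cap S_b$. For
  $i\in S_a\cap S_b$ the integers $w_ia$ and $w_ib$ are consecutive, so
  $w_i=1/(b-a)$ and $u_i=-yv_i$. Thus $u$ and $v$ are proportional vectors
  supported on co-ordinates of a single weight. This forces $[u]=[v]$, a
  contradiction.

  So \eqref{eq:binomial} defines a morphism. It is representable, with
  marked points of types $a$ and $-b$, by the choice of $\cC$ and $L$, and
  it is stable because its degree is positive. The bundle
  \eqref{eq:pushforward} has degree at least $-1$, so
  $H^1(\cC,L^{\otimes w_i})=0$. By the Euler sequence
  $\varphi_{u,v}^\star T\Pw$ is a quotient of
  $\bigoplus_iL^{\otimes w_i}$, so its $H^1$ vanishes as well.
\end{proof}

\begin{lem}
  \label{lem:count}
  Up to isomorphism there is exactly one stable map over each point of
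  $U$. Over a general point its automorphism group has order
  $g_ag_b(b-a)$.
\end{lem}

\begin{proof}
  We have seen that the stable maps over $U$ are exactly the
  $\varphi_{u,v}$. An isomorphism between two of them consists of an
  automorphism $y\mapsto\mu y$ of $\cC$ and an isomorphism between $L$ and
  its pull-back which matches the sections. As $D_0$ and $D_\infty$ are
  preserved, the pull-back of $L$ is canonically $L$, and the second datum
  is a scalar $\lambda$. So isomorphism classes and automorphism groups
  are the orbits and stabilizers of the action
  $x_i(y)\mapsto\lambda^{w_i}x_i(\mu y)$ of $(\Cstar)^2$.

  Identify $(\Cstar)^2$ with $\CC^2/\ZZ^2$ by writing
  $\lambda=e^{2\pi\sqrt{-1}\xi}$ and $\mu=e^{2\pi\sqrt{-1}\eta}$. The
  action is
  \[
  u_i\longmapsto e^{2\pi\sqrt{-1}\,w_i(\xi+a\eta)}u_i, \qquad
  v_i\longmapsto e^{2\pi\sqrt{-1}\,w_i(\xi+b\eta)}v_i.
  \]
  The linear map $A(\xi,\eta)=(\xi+a\eta,\,\xi+b\eta)$ has determinant
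  $b-a\neq0$. Therefore $u$ and $v$ can be rescaled independently by the
  weighted action of $\Cstar$, and the orbits are the fibers of
  $(u,v)\mapsto([u],[v])$. If $u_i\neq0$ for all $i\in S_a$ and $v_i\neq0$
  for all $i\in S_b$, the stabilizer is
  \[
  A^{-1}\big(\tfrac1{g_a}\ZZ\oplus\tfrac1{g_b}\ZZ\big)\big/\ZZ^2,
  \]
  which has order $g_ag_b\det A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}(3)]
  The class $\ev_\star[M(a,b)]^\vir$ is a multiple of $[Y]$, and the
  multiple can be computed over the non-empty open set $U$. By
  Lemma~\ref{lem:exist}, $\ev^{-1}(U)$ is smooth of pure dimension
  $\dim Y$ and its virtual class is its fundamental class. By
  Lemma~\ref{lem:count} its coarse space maps bijectively, hence
  birationally, to $U$, and its generic stabilizer has order
  $g_ag_b(b-a)$. So
  \[
  \ev_\star[M(a,b)]^\vir=\frac{[Y]}{g_ag_b(b-a)}
  =\frac{1}{b-a}\big[\PP(V^a)\times\PP(V^{-b})\big]. \qedhere
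  \]
\end{proof}

\section{The Small Quantum Product}
\label{sec:product}

Let $a<b$ be consecutive, let $\alpha\in H^\bullet(\PP(V^a);\CC)$, and let
$\gamma\in\Horb$. The divisor equation \eqref{eq:divisor} and
Theorem~\ref{thm:lines}(1),(2) give
\begin{align*}
  (P\circ\alpha,\gamma)
  &=(P\alpha,\gamma)+\sum_{d>0}d\,q^d\corr{\alpha,\gamma}_d\\
  &=(P\alpha,\gamma)+\kappa_a\,q^{b-a}
  \int_{\PP(V^a)}\alpha\int_{\PP(V^{-b})}\gamma.
\end{align*}
The last integral is $(\fun_b,\gamma)$, so
\begin{equation}
  \label{eq:product}
  P\circ\alpha=P\alpha+\kappa_a\,q^{b-a}
  \bigg(\int_{\PP(V^a)}\alpha\bigg)\fun_b.
\end{equation}

\begin{lem}
  \label{lem:kappa}
  We have $\kappa_a=1$ for every $a\in\tF$.
\end{lem}

\begin{proof}
  By Theorem~\ref{thm:lines}(3) we may assume, after reordering the
  weights, that $S_a=S_b=\{n\}$. Put $w=w_n$ and $\delta=b-a=1/w$. For
  $i<n$ the interval $[w_ia,w_ib]$ contains no integer, so there is an
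  integer $k_i$ with
  \begin{equation}
    \label{eq:interval}
    k_i<w_ia<w_ib<k_i+1.
  \end{equation}
  In particular $w_i<w$. Hence $-\delta$ and $0$ are consecutive in $\tF$,
  and $S_{-\delta}=\{n\}$. Since $\#S_0=n+1\geq2$,
  Theorem~\ref{thm:lines}(3) gives $\kappa_{-\delta}=1$. So
  \eqref{eq:product} and \eqref{eq:volume} yield
  \[
  P\circ\fun_{-\delta}=w^{-1}q^\delta\,\fun_0, \qquad
  P\circ\fun_a=\kappa_a\,w^{-1}q^\delta\,\fun_b.
  \]
  Multiplying the first equation by $\fun_a$ and the second by
  $\fun_{-\delta}$, we find that
  $\fun_a=\kappa_a\,\fun_{-\delta}\circ\fun_b$. Now pair with $\fun_{-a}$
  and set $Q=0$:
  \begin{equation}
    \label{eq:kappa}
    w^{-1}=\kappa_a\corr{\fun_{-\delta},\fun_b,\fun_{-a}}_0.
  \end{equation}

  The invariant on the right is a structure constant of the Chen--Ruan
  ring. It is known (see \emph{e.g.} \cite{Mann}), and is easily computed
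  as follows. A stable map of degree zero with marked points of types
  $-\delta$, $b$, $-a$ has smooth domain and factors through
  $\PP(V^a)=B\mu_w$. It is thus a $\mu_w$-cover of a three-pointed $\PP^1$
  with prescribed monodromies, whose product is $1$. There is exactly one
  such cover, and its automorphism group is $\mu_w$. The pull-back of
  $T\Pw$ is $\bigoplus_{i<n}L^{\otimes w_i}$, where $L$ is the pull-back
  of $\cO(1)$. By \eqref{eq:interval} the three ages of $L^{\otimes w_i}$
  are
  \[
  w_ib-w_ia, \qquad k_i+1-w_ib, \qquad w_ia-k_i.
  \]
  They are non-zero, so $L^{\otimes w_i}$ is a non-trivial bundle of
  degree zero and has $H^0=0$. They add up to $1$, so \eqref{eq:RR} gives
  $\chi=0$ and hence $H^1=0$. The map is therefore unobstructed, the
  invariant is $1/w$, and \eqref{eq:kappa} gives $\kappa_a=1$.
\end{proof}

\begin{rem}
  The case just treated does occur, for instance for $\PP(1,1,3)$ with
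  $a=\frac13$ and $b=\frac23$. Here \eqref{eq:binomial} reads
  $(0,0,u_2y+v_2y^2)$, which always has a base point, so every map in
  $M(a,b)$ has reducible domain. Associativity spares us the study of
  these maps.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\alpha=P^l\fun_a$ in \eqref{eq:product} and use
  Lemma~\ref{lem:kappa}. If $l<\dim_a$ then the integral vanishes. If
  $l=\dim_a$ then $P\alpha=0$, and the integral is $m_a^{-1}$ by
  \eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ring}]
  Let $\mathcal{A}$ be the algebra with the stated generators and
  relations. By Theorem~\ref{thm:main} it surjects onto the small quantum
  orbifold cohomology, which is a free $\Lambda$-module of rank
  $\sum_{f\in F}\#S_f=N$. In $\mathcal{A}[Q^{-1}]$ the first $k-1$
  relations \eqref{eq:relations} serve to eliminate
  $\fun_{f_2},\ldots,\fun_{f_k}$. The last one then reads
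  $\big(\prod_{f\in F}m_f\big)P^{\circ N}=Qe^t$, and
  $\prod_{f\in F}m_f=\prod_iw_i^{w_i}$. So $\mathcal{A}[Q^{-1}]$ is free
  of rank $N$ over $\Lambda[Q^{-1}]$. The surjection thus becomes an
  isomorphism on inverting $Q$, and its kernel is the $Q$-torsion of
  $\mathcal{A}$.
\end{proof}

\section{The Small $J$-Function}
\label{sec:J}

Define operators $B_e$ by $P\circ\alpha=\sum_{e\geq0}q^eB_e(\alpha)$.
Define $R_d\colon\Horb\to\Horb[z^{-1}]$ by $R_0=\id$ and
\[
\big(R_d(\alpha),\gamma\big)=\corr{\alpha,\frac{\gamma}{z-\psi}}_d,
\qquad d>0.
\]
By \eqref{eq:congruence} we have $R_d(\fun_0)=0$ unless $d\in\tF$, so the
string equation \eqref{eq:string} gives
\begin{equation}
  \label{eq:JR}
  J_{\Pw}(t)=z\,e^{Pt/z}\sum_{d\in\tF,\ d\geq0}q^dR_d(\fun_0).
\end{equation}
The next lemma is the quantum differential equation \cite{Givental},
written one coefficient at a time.

\begin{lem}
  \label{lem:QDE}
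  For $d>0$ we have
  $(P+dz)R_d(\alpha)=\sum_{0\leq e\leq d}R_{d-e}\big(B_e(\alpha)\big)$.
\end{lem}

\begin{proof}
  The pairing of either side with $\gamma$ is
  $z\big\langle P,\alpha,\frac{\gamma}{z-\psi}\big\rangle_d$. For the
  left-hand side this is \eqref{eq:divisor}. For the right-hand side,
  write $\frac{z}{z-\psi}=1+\frac{\psi}{z-\psi}$: the first summand gives
  the term $e=d$, and by \eqref{eq:TRR} the second gives the terms with
  $e<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
  Fix a positive $d\in\tF$, and let $a<b$ be consecutive elements of
  $\tF\cap[0,d]$. Lemma~\ref{lem:QDE} and Theorem~\ref{thm:main} give
  \[
  \big(P+(d-a)z\big)R_{d-a}\big(P^l\fun_a\big)=
  \begin{cases}
    R_{d-a}\big(P^{l+1}\fun_a\big) & \text{if } l<\dim_a,\\[2pt]
    m_a^{-1}R_{d-b}(\fun_b) & \text{if } l=\dim_a.
  \end{cases}
  \]
  Combining these $\#S_a$ equations,
  \[
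  \prod_{i\in S_a}\big(w_iP+w_i(d-a)z\big)\cdot R_{d-a}(\fun_a)
  =R_{d-b}(\fun_b).
  \]
  Each factor is invertible, because $P$ is nilpotent and $d>a$. We apply
  this to each consecutive pair in turn, starting from $R_d(\fun_0)$ and
  ending at $R_0(\fun_d)=\fun_{\langle d\rangle}$, and obtain
  \[
  R_d(\fun_0)=\frac{\fun_{\langle d\rangle}}
  {\prod_{a\in\tF\cap[0,d)}\prod_{i\in S_a}\big(w_iP+w_i(d-a)z\big)}.
  \]
  For fixed $i$ the number $w_ia$ runs over the integers in $[0,dw_i)$, so
  $c=w_i(d-a)$ runs over the numbers with $0<c\leq dw_i$ and
  $\langle c\rangle=\langle dw_i\rangle$. Substituting into \eqref{eq:JR}
  completes the proof.
\end{proof}

\end{document}
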